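\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\br}[1]{\langle #1\rangle_A}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\pth}[1]{\xrightarrow{\,#1\,}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\bs}{\backslash}

\title{\bf Finite models and the complexity of epistemic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baltag, Coecke and Sadrzadeh proved a sequent calculus complete for \emph{distributive epistemic systems}, in which a quantale of actions acts on a distributive lattice of propositions. We show that \emph{finite} systems suffice, give a cut-free calculus in which every proof search terminates, and prove that validity is coNEXPTIME-complete. Countermodels of doubly exponential size always suffice and are sometimes necessary. Without distributivity the logic still has the finite model property, and it is PSPACE-complete. These results persist under the assumptions on appearances, facts and kernels that encode the muddy children puzzle and similar scenarios. Decidability and the finite model property both fail if implication between propositions is added to the language, or if one kernel assumption may refer to its own action.
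\end{abstract}

\section{Introduction}

Suppose that we have encoded the muddy children puzzle, or a security protocol, and wish to know whether some agent has learnt some fact after a given exchange. If she has, a complete calculus will eventually confirm it. If she has not, we want the search to stop and to return a finite situation in which she remains ignorant. Completeness promises neither of these things.

Baltag, Coecke and Sadrzadeh \cite{BCS} model such exchanges in \emph{epistemic systems}. Their main theorem is that a certain sequent calculus is sound and complete for the epistemic systems with a distributive module. That calculus needs its cut rules, and the countermodel is the infinite ideal completion of a Lindenbaum algebra. Later work removed the cuts. Sadrzadeh and Dyckhoff \cite{SD} gave a nested calculus and a decision procedure for the fragment without actions. Dyckhoff and Sadrzadeh \cite{DS} gave a cut-free nested calculus with actions and assumption rules, and Dyckhoff, Sadrzadeh and Truffaut \cite{DST} did so over intuitionistic propositions, as a basis for proof search. We know of no earlier finite model theorem or complexity classification for the logic of \cite{BCS}. We obtain the following picture.

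\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Module of propositions & Finite model property & Validity\\
\hline\hline
arbitrary & yes & PSPACE-complete\\
\hline
distributive (the logic of \cite{BCS}) & yes & coNEXPTIME-complete\\
\hline
Heyting or Boolean, with $\to$ in the language & no & undecidable\\
\hline
\end{tabular}
\end{center}

The second row is the main result. Its difficulty is that distributivity allows a proposition to be copied together with the actions that led to it, and each copy can then be analysed differently. We store all copies in one acyclic graph. Every path in the graph arises by polynomially many rewriting steps, none of which copies anything, and this bounds the whole graph.

Several tools are borrowed. Brackets for adjoint modalities, with a rule distributing them over composition, are due to Moortgat \cite{Moortgat}. Finite models built from a bounded proof search go back to Lafont \cite{Lafont} and Okada and Terui \cite{OT}. We modify their method to handle the law $1\le f_A(1)$, whose obvious structural rule makes proof search infinite. Our graphs are a form of labelled sequent, cf.\ \cite{Negri}. Aucher and Schwarzentruber \cite{AS} showed that satisfiability is NEXPTIME-complete for classical dynamic epistemic logic with union. There the actions are explicitly given event models, whereas here they range over an arbitrary quantale, and we do not use their result.

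Section~\ref{sec:alg} fixes the algebra and states the main theorem. Section~\ref{sec:hard} gives the examples behind the lower bounds and undecidability. Sections~\ref{sec:seq} and~\ref{sec:graph} treat arbitrary and distributive systems, respectively.

\section{The algebra of epistemic systems and their scenarios}\label{sec:alg}

A \emph{quantale} $Q$ is a complete lattice with a monoid structure $(\bullet,1)$ that preserves all joins in each argument. A \emph{right module} over $Q$ is a complete lattice $M$ with a monoid action $\cdot:M\times Q\to M$ that preserves all joins in each argument.

\begin{definition}[\cite{BCS}]
An \emph{epistemic system} consists of a quantale $Q$, a right module $M$ and, for each agent $A$, join-preserving maps $f_A:Q\to Q$ and $f_A:M\to M$ such that
\[
1\le f_A(1),\qquad f_A(q\bullet q')\le f_A(q)\bullet f_A(q'),\qquad f_A(m\cdot q)\le f_A(m)\cdot f_A(q).
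\]
It is \emph{distributive} if the lattice $M$ is distributive.
\end{definition}

The right adjoints of $f_A$, $-\cdot q$, $q\bullet-$ and $-\bullet q$ are written $\Box_A$, $[q]-$, $q\bs-$ and $-/q$. For a set $W$, let $\Rel(W)$ be the system in which the binary relations on $W$ act on the subsets of $W$ by direct image, and every $f_A$ is the identity.

\paragraph{Formulas.} The two sorts of formulas of \cite{BCS} are
\begin{align*}
q&::=\sigma\mid\top\mid\bot\mid 1\mid q\wedge q\mid q\vee q\mid q\bullet q\mid q/q\mid q\bs q\mid f_A(q)\mid\Box_Aq,\\
m&::=s\mid p\mid\top\mid\bot\mid m\wedge m\mid m\vee m\mid m\cdot q\mid[q]m\mid f_A(m)\mid\Box_Am.
\end{align*}
We call them $Q$-formulas and $M$-formulas, and use $\phi,\psi$ for either sort. The \emph{atoms} are the action variables $\sigma$, the propositional variables $s$ and the facts $p$. A \emph{model} is an epistemic system with a valuation $\sem{-}$ such that $\sem p\cdot q\le\sem p$ for all facts $p$ and all $q\in Q$. We often omit $\sem-$. A sequent $\phi\vdash\psi$, with both sides of the same sort, \emph{holds} if $\phi\le\psi$. The antecedents of \cite{BCS} are lists, but each is interpreted as a single formula of linear size, so nothing is lost.

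\paragraph{Scenarios.} The applications in \cite{BCS} add axioms to the calculus. We allow the following ones.

\begin{definition}
A \emph{scenario} $\mathcal S$ is a finite set of assumptions of the forms
\[
f_A(s)\vdash s_1\vee\dots\vee s_k,\qquad f_A(\sigma)\vdash\sigma_1\vee\dots\vee\sigma_k,\qquad s\vdash p,\qquad m\cdot\sigma\vdash\bot,
\]
where $k\ge1$ and each $\sigma_i$ is an action variable or $1$. The last form is a \emph{kernel assumption}. The scenario \emph{has $d$ levels} if there is a map $\ell$ from action variables to $\{1,\dots,d\}$ such that $\ell(\sigma_i)\le\ell(\sigma)$ for the variables in each assumption of the second form, and $\ell(\sigma')<\ell(\sigma)$ for each variable $\sigma'$ of $m$ in each kernel assumption. A \emph{countermodel over $\mathcal S$} to a sequent is a model in which $\mathcal S$ holds and the sequent fails.
\end{definition}

The empty scenario has one level. So does every scenario whose kernel formulas $m$ contain no action variables. This includes the muddy children, whose kernel formulas are $D_\emptyset$ and $\bigvee_i\Box_{C_i}D_i$, and the axioms used in the sequent derivation for the cryptographic attack in \cite{BCS}.

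\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c$ with the following property. Let $\mathcal S$ be a scenario with $d$ levels, and let $\phi\vdash\psi$ be a sequent, with $n$ symbols between them. Call a model \emph{small} if $|M|,|Q|\le 2^{2^{n^{cd}}}$.
\begin{enumerate}
\item[(a)] The sequent has no countermodel over $\mathcal S$ iff it has no small one, iff it is derivable in the cut-free calculus of Section~\ref{sec:seq}.
\item[(b)] An $M$-sequent has no distributive countermodel over $\mathcal S$ iff it has no small distributive one, iff it is derivable in the cut-free calculus of Section~\ref{sec:graph}.
\item[(c)] Both problems are decidable, with $\mathcal S$ part of the input. For each fixed $d$, the problem in (a) is PSPACE-complete and the problem in (b) is coNEXPTIME-complete. The lower bounds hold for $\mathcal S=\emptyset$.
\end{enumerate}
\end{theorem}

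For $Q$-sequents distributivity makes no difference, since the module can be replaced by the one-element module. Combined with the completeness theorem of \cite{BCS}, on which our proofs do not depend, Theorem~\ref{thm:main} shows that the original calculus is complete for finite distributive systems and that its derivability problem is coNEXPTIME-complete.

\section{Examples of hard sequents}\label{sec:hard}

No agents are needed in this section.

\paragraph{Branching pasts and futures.} Fix action variables $c_0,c_1,e$, and write $\bar c=c_0\vee c_1$. For a bit string $u$ let $c_u$ be the corresponding product of the $c_b$. Let $\theta$ be a Boolean formula on $l$ bits, built from literals by $\wedge$ and $\vee$. The $Q$-formula $\theta^\sharp$ is obtained by replacing each literal ``bit $i$ is $b$'' by $\bar c^{\,i-1}\bullet c_b\bullet\bar c^{\,l-i}$. In every model, $c_u\le\theta^\sharp$ whenever $u$ satisfies $\theta$. Put
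\[
\mathsf L(m)=([e]m)\cdot\bigl((e\bullet c_0)\wedge(e\bullet c_1)\bigr),\qquad
\mathsf R(m)=\bigl[(c_0\bullet e)\wedge(c_1\bullet e)\bigr](m\cdot e).
\]
Each contains $m$ only once, so iterates have linear size. Since $([q]m)\cdot q\le m$, we have $\mathsf L(m)\le m\cdot c_b$ and $[c_b]m\le\mathsf R(m)$ for $b=0,1$. Hence
\begin{equation}\label{eq:LR}
\mathsf L^r(m)\le m\cdot c_u\quad(|u|=r),\qquad\qquad [c_v]m\le\mathsf R^k(m)\quad(|v|=k).
\end{equation}

For countermodels we use $\Rel(W_{r,k})$, where $W_{r,k}$ has points $x_u$ for $|u|\le r$ and $y_v$ for $|v|\le k$, with $x_\eps=y_\eps$. Let $c_b$ consist of the pairs $(x_{bu},x_u)$ and $(y_v,y_{vb})$, and let $e$ be the converse of $\bar c$. Then:
\begin{enumerate}
\item[(T1)] If $m$ holds at every $x_u$ with $|u|=r$, then $\mathsf L^r(m)$ holds at $x_\eps$.
\item[(T2)] If $\mathsf R^k(m)$ holds at $y_\eps$, then $m$ holds at some $y_v$ with $|v|=k$.
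\item[(T3)] $\theta^\sharp$ relates exactly the endpoints of the $\bar c$-paths of length $l$ whose bit string satisfies $\theta$.
\end{enumerate}
For (T1), if $|u|<r$ then the $e$-successors of $x_u$ are $x_{0u}$ and $x_{1u}$, and $(x_u,x_u)$ lies in both $e\bullet c_0$ and $e\bullet c_1$. For (T2), if $|v|<k$ then $(y_v,y_v)$ lies in both $c_0\bullet e$ and $c_1\bullet e$, and the $e$-predecessors of $y_v$ are $y_{v0}$ and $y_{v1}$. Both claims follow by induction. (T3) holds because there is at most one $\bar c$-path between any two points.

\begin{proposition}\label{prop:hard}
Validity in distributive epistemic systems is coNEXPTIME-hard, already with three action variables and two propositional variables.
\end{proposition}

\begin{proof}
The following problem is NEXPTIME-complete \cite[Proposition~4.2]{BFL}. One is given a Boolean formula $B(z,u_1,u_2,u_3,t_1,t_2,t_3)$, where $z$ is a block of bits, each $u_j$ a block of $r$ bits and each $t_j$ a bit. One asks whether there is an \emph{oracle} $O:\{0,1\}^r\to\{0,1\}$ such that $B(z,u_1,u_2,u_3,O(u_1),O(u_2),O(u_3))$ is true for all $z,u_1,u_2,u_3$.

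Write $v=zu_1u_2u_3t_1t_2t_3$ and $k=|v|$. Let $\theta_{j,t}$ be a formula on the $r+k$ bits of $uv$ which says that $B(v)$ is false, $u=u_j$ and $t_j=t$. Consider the sequent of polynomial size
\[
\mathsf L^r(s_0\vee s_1)\vdash\mathsf R^k(g),\qquad\text{where}\quad
g=\bigwedge_{j=1}^3\bigl(s_0\cdot\theta_{j,0}^\sharp\vee s_1\cdot\theta_{j,1}^\sharp\bigr).
\]
We show that it is valid iff there is no oracle.

Suppose that there is none. By \eqref{eq:LR} and distributivity,
\[
\mathsf L^r(s_0\vee s_1)\le\bigwedge_{|u|=r}(s_0\cdot c_u\vee s_1\cdot c_u)=\bigvee_Oa_O,\qquad\text{where}\quad a_O=\bigwedge_{|u|=r}s_{O(u)}\cdot c_u
\]
and $O$ ranges over all maps $\{0,1\}^r\to\{0,1\}$. Given $O$, choose $v$ with $B(v)$ false and $t_j=O(u_j)$ for all $j$. Then $a_O\cdot c_v\le s_{t_j}\cdot c_{u_jv}\le s_{t_j}\cdot\theta^\sharp_{j,t_j}$ for each $j$. So $a_O\le[c_v]g\le\mathsf R^k(g)$.

Suppose that $O$ is an oracle. In $\Rel(W_{r,k})$ let $s_t=\{x_u:|u|=r,\ O(u)=t\}$. By (T1) the antecedent holds at $x_\eps$. If the succedent held there, $g$ would hold at some $y_v$ with $|v|=k$, by (T2). By (T3), $B(v)$ would be false with $t_j=O(u_j)$ for all $j$, a contradiction.
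\end{proof}

\begin{proposition}\label{prop:size}
For each $r\ge1$ there is a sequent with $O(r^2)$ symbols which has a distributive countermodel, and all of whose distributive countermodels satisfy $|M|\ge2^{2^r}$.
\end{proposition}

\begin{proof}
Take $\mathsf L^r(a)\vdash g$, where
\[
a=\bigwedge_{i=1}^r(s_{i,0}\vee s_{i,1}),\qquad g=\bigvee_{i,b}s_{i,b}\cdot(\bar c^{\,i-1}\bullet c_{1-b}\bullet\bar c^{\,r-i}).
\]
In $\Rel(W_{r,0})$ let $s_{i,b}$ consist of the $x_u$ with $|u|=r$ whose $i$th bit $u(i)$ is $b$. Then $g$ is empty, and the sequent fails by (T1).

In any distributive countermodel, $a=\bigvee_ua_u$ with $a_u=\bigwedge_is_{i,u(i)}$, and $a_v\cdot c_u\le g$ for $v\ne u$. If some $a_u$ were below $\bigvee_{v\ne u}a_v$, we would get $\mathsf L^r(a)\le a\cdot c_u\le g$. So none is, and distinct sets of indices $u$ give distinct joins of the $a_u$.
\end{proof}

\paragraph{A self-referential kernel.} Residuals can push and pop letters, and a meet of actions can do so on two stacks at once. The use of meet to run two computations together is familiar from Kanazawa \cite{Kanazawa}. What the language lacks is a way of iterating, and a single assumption or implication supplies it.

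\begin{theorem}\label{thm:undec}
Let $\mathcal K$ be any class of epistemic systems containing $\Rel(\mathbb N)$.
\begin{enumerate}
\item[(a)] There is a fixed kernel assumption under which validity in $\mathcal K$ is undecidable.
\item[(b)] If the modules in $\mathcal K$ are Heyting algebras and $\to$ is added to the $M$-formulas, then validity in $\mathcal K$ is undecidable without assumptions.
\end{enumerate}
In each case some sequent has a countermodel in $\mathcal K$ but no finite countermodel.
\end{theorem}

\begin{proof}
Let $G$ be the free group of rank two. By Mihailova's theorem \cite{Mih}, $G\times G$ has a finitely generated subgroup $H$ with undecidable membership problem. Let $h_1,\dots,h_k$ generate $H$ as a monoid.

For $j=1,2$ take an action variable $\mu_j$, and a variable $\lambda_j$ for each of the four letters $\lambda$ (the generators of $G$ and their inverses). If $x\in G$ has reduced form $\lambda^1\cdots\lambda^l$, put $x^{(j)}=\lambda^1_j\bullet\dots\bullet\lambda^l_j\bullet\mu_j$. Define
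\[
\tau_j(\lambda)=\bigl(\mu_j\bs(\lambda_j\bullet\mu_j)\bigr)\wedge\bigl(((\lambda^{-1})_j\bullet\mu_j)\bs\mu_j\bigr).
\]
Then $x^{(j)}\bullet\tau_j(\lambda)\le(x\lambda)^{(j)}$, by the second conjunct if $x$ ends in $\lambda^{-1}$ and by the first otherwise. For other $y\in G$ let $\tau_j(y)$ be the product of the $\tau_j(\lambda)$ along a fixed nonempty word representing $y$. For $h=(y_1,y_2)$ and $z=(z_1,z_2)$ in $G\times G$ put
\[
\tau(h)=\tau_1(y_1)\wedge\tau_2(y_2),\qquad m_z=s\cdot z_1^{(1)}\wedge s\cdot z_2^{(2)}.
\]
In every model $m_z\cdot\tau(h)\le m_{zh}$. With a further variable $\sigma$, let
\[
g=[\sigma]\bot,\qquad K=m_{(1,1)}\vee\bigvee_{i=1}^k[\tau(h_i)]g.
\]
For (a) use the assumption $K\cdot\sigma\vdash\bot$ and put $P=\top$. For (b) put $P=[\top](K\to g)$. In both cases $P\cdot q\le P$ for all $q$, and $P\wedge K\le g$. We claim that $P\wedge m_z\vdash g$ is valid iff $z\in H$.

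If $z\in H$, then $zh_{i_1}\cdots h_{i_l}=(1,1)$ for some indices, and we use induction on $l$. If $l=0$ then $m_z\le K$. Otherwise $(P\wedge m_z)\cdot\tau(h_{i_1})\le P\wedge m_{zh_{i_1}}\le g$, so $P\wedge m_z\le K$. Either way $P\wedge m_z\le P\wedge K\le g$. This argument applies to all models of the relevant kind, whether in $\mathcal K$ or not.

For the converse work in $\Rel(G\times G)\cong\Rel(\mathbb N)$. The relations $R_j(y)=\{(z,z'):z'_j=z_jy\}$ satisfy
\[
R_j(y)\bullet R_j(y')=R_j(yy'),\qquad R_j(y)\bs R_j(y')=R_j(y^{-1}y').
\]
Let $\mu_j=R_j(1)$, $\lambda_j=R_j(\lambda)$ and $s=\{(1,1)\}$, and let $\sigma$ be the identity relation on the complement of $H$. Then $\tau_j(y)=R_j(y)$, the relation $\tau(h)$ is right multiplication by $h$, $m_z=\{z\}$, and $g=K=H$. So the assumption holds, $P$ is the whole set, and the sequent fails for every $z\notin H$.

Finally, $H$ is recursively enumerable. If the sequent had a finite countermodel for each $z\notin H$, the complement of $H$ would be recursively enumerable too.
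\end{proof}

\section{The sequent calculus of arbitrary epistemic systems}\label{sec:seq}

From now on fix $\mathcal S$, $d$, $n$ and a sequent $\phi_0\vdash\psi_0$ as in Theorem~\ref{thm:main}. Let $\ell$ be the least level map, which is computable in polynomial time. Let $\Phi$ be the set of subformulas of the sequent and of $\mathcal S$. \emph{All formulas below belong to $\Phi$, and all agents occur in $\Phi$.} In the models we construct, other atoms are sent to $\bot$ and other agents to identity maps. To treat the two sorts together we also write $m\bullet q$ for $m\cdot q$ and $m/q$ for $[q]m$.

\paragraph{Structures.} A \emph{$Q$-structure} $\Delta$ is a word of items, possibly the empty word $\eps$. An \emph{item} is a $Q$-formula or a bracketed $Q$-structure $\br\Delta$. An \emph{$M$-structure} has the form $m\Delta$, or $\br\Gamma\Delta$ with $\Gamma$ an $M$-structure. In general $\Gamma$ ranges over both sorts. We interpret juxtaposition as $\bullet$, the empty word as $1$, and $\br-$ as $f_A$. A \emph{context} $C[\ ]$ is a structure with a hole in place of one formula occurrence. The hole may be filled with any structure of the sort of that formula.

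\paragraph{The rules.} A \emph{reduction} $\Gamma\red\{\Gamma_1,\dots,\Gamma_k\}$ is a well-sorted instance of one of the following schemes. Braces are omitted when $k=1$, and three schemes carry a \emph{side sequent}.
\begin{center}
\fbox{$
\begin{array}{lll}
\bot\red\emptyset & 1\red\eps & \phi_1\wedge\phi_2\red\phi_i\\[3pt]
\phi_1\vee\phi_2\red\{\phi_1,\phi_2\}\quad & \phi\bullet q\red\phi\,q & f_A(\phi)\red\br\phi\\[3pt]
\br{\Box_A\phi}\red\phi & (\phi/q)\Delta\red\phi\ \text{ if }\Delta\vdash q\quad & \Delta(q\bs q')\red q'\ \text{ if }\Delta\vdash q\\[3pt]
p\Delta\red p\ \ (\Delta\ne\eps) & \multicolumn{2}{l}{\br{\Gamma\Delta}\red\br\Gamma\br\Delta\ \ (\Gamma,\Delta\ne\eps)\qquad\text{(splitting)}}\\[8pt]
\br v\red\{v_1,\dots,v_k\} & \multicolumn{2}{l}{\text{for each assumption }f_A(v)\vdash v_1\vee\dots\vee v_k}\\[3pt]
s\red p & \multicolumn{2}{l}{\text{for each assumption }s\vdash p}\\[3pt]
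\Gamma\sigma\red\emptyset\ \text{ if }\Gamma\vdash m & \multicolumn{2}{l}{\text{for each assumption }m\cdot\sigma\vdash\bot}
\end{array}$}
\end{center}
Each reduction gives a \emph{left rule}: from $C[\Gamma_i]\vdash\psi$ for all $i$, and the side sequent if there is one, infer $C[\Gamma]\vdash\psi$. The axioms are $\Gamma\vdash\top$, $\eps\vdash1$ and $v\vdash v$ for atoms $v$. The \emph{right rules} are:
\begin{center}
\fbox{$
\begin{array}{c}
\dfrac{\Gamma\vdash\phi_1\quad\Gamma\vdash\phi_2}{\Gamma\vdash\phi_1\wedge\phi_2}\qquad
\dfrac{\Gamma\vdash\phi_i}{\Gamma\vdash\phi_1\vee\phi_2}\qquad
\dfrac{\Gamma\vdash\phi\quad\Delta\vdash q}{\Gamma\Delta\vdash\phi\bullet q}\qquad
\dfrac{\Gamma q\vdash\phi}{\Gamma\vdash\phi/q}\\[14pt]
\dfrac{q\Delta\vdash q'}{\Delta\vdash q\bs q'}\qquad
\dfrac{\br\Gamma\vdash\phi}{\Gamma\vdash\Box_A\phi}\qquad
\dfrac{\Gamma\vdash\phi}{\br\Gamma\vdash f_A(\phi)}\qquad
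\dfrac{\eps\vdash q}{\eps\vdash f_A(q)}
\end{array}$}
\end{center}
A reduction is \emph{enabled} if it has no side sequent or its side sequent is derivable.

\begin{theorem}[Soundness]\label{thm:sound1}
In every model of $\mathcal S$, every derivable sequent holds, and $\Gamma\le\bigvee_i\Gamma_i$ for every enabled reduction.
\end{theorem}

\begin{proof}
Each reduction satisfies $\Gamma\le\bigvee_i\Gamma_i$ whenever its side sequent holds. For splitting this is one of the two lax inequalities. For the others it is a lattice law, a definition, the counit of an adjunction, stability of facts or an assumption. Contexts preserve all joins, so the left rules are sound. The right rules are sound by monotonicity and adjunction, and the last uses $1\le f_A(1)$.
\end{proof}

\paragraph{Weights.} Give weight $3$ to each connective, constant and fact, weight $6$ to each propositional variable, and weight $(6n)^{\ell(\sigma)}$ to each action variable $\sigma$. The weight $w(\phi)$ of a formula is the sum of the weights of its symbols. In a kernel assumption $m$ has fewer than $n$ symbols, so the level condition gives $w(m)<w(\sigma)$.

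The weight $w(\Gamma)$ of a structure is the sum of three numbers: the total weight of its formulas, the number of its empty brackets $\br\eps$, and its bracket nesting depth. Thus $w(\Gamma)\le w(C[\Gamma])$. A sequent $\Gamma\vdash\phi$ has weight $w(\Gamma)+w(\phi)$. Put
\[
N=w(\phi_0)+w(\psi_0)\le n(6n)^d.
\]
A structure or sequent is \emph{light} if its weight is at most $N$, and \emph{heavy} otherwise. Below, ``polynomial'' means polynomial in $n+N$.

The \emph{leaves} of a structure are its formula occurrences and its empty brackets. Let $\nu(\Gamma)$ be the sum of $2j-1$ over all occurrences of bracketed structures $\br{\Gamma'}$ in $\Gamma$, where $j\ge1$ is the number of leaves of $\br{\Gamma'}$. A light structure has at most $N$ leaves and depth at most $N$. So it has $\nu\le2N^2$, and at most that many pairs of brackets. Hence light structures have polynomial length, and there are at most exponentially many of them.

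\begin{lemma}\label{lem:weight}
For each reduction, the pair $(w,\nu)$ is lexicographically smaller for $C[\Gamma_i]$ than for $C[\Gamma]$. Side sequents and premises of right rules weigh less than the conclusion. Consequently derivability of light sequents is decidable in polynomial space.
\end{lemma}

\begin{proof}
Splitting preserves $w$ and lowers $\nu$ by one, since both parts are nonempty. A reduction of $\br v$ by an assumption does not raise $w$, by the level condition, and lowers $\nu$ by one. The reduction $p\Delta\red p$ deletes a leaf and so lowers $w$. Every other reduction with $k>0$ lowers the total formula weight by at least $3$, creates at most one empty bracket, and raises the depth by at most one. The same count applies to the right rules. The claim about side sequents is immediate, using $w(m)<w(\sigma)$ for kernels.

So every branch of a backward search from a light sequent consists of at most $(N+1)(2N^2+1)$ sequents, all light. Depth-first search therefore takes polynomial space.
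\end{proof}

\paragraph{A finite system.} A set $Z$ of structures of one sort is \emph{closed} if it contains all heavy structures of that sort, and contains $C[\Gamma]$ whenever it contains all the $C[\Gamma_i]$ for some enabled reduction $\Gamma\red\{\Gamma_1,\dots,\Gamma_k\}$. Intersections of closed sets are closed, so there is a closure operator $\cl$. Let $Q_N$ and $M_N$ be the lattices of closed sets of the two sorts. A closed set is determined by its light members, so these lattices have at most doubly exponential size.

For a set $X$ of either sort and a set $Y$ of $Q$-structures put
\[
XY=\{\Gamma\Delta:\Gamma\in X,\ \Delta\in Y\},\qquad X^A=\{\br\Gamma:\Gamma\in X\}\cup(X\cap\{\eps\}).
\]
The second part of $X^A$ will give $1\le f_A(1)$ without a rule that inserts empty brackets. On closed sets define
\[
X\bullet Y=\cl(XY),\qquad 1=\cl\{\eps\},\qquad f_A(X)=\cl(X^A),\qquad\sem v=\cl\{v\}\ \text{ for atoms }v.
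\]

\begin{lemma}\label{lem:system}
$(M_N,Q_N)$ is an epistemic system, and its adjoints are
\[
Z/Y=\{\Gamma:\{\Gamma\}Y\subseteq Z\},\quad X\bs Z=\{\Delta:X\{\Delta\}\subseteq Z\},\quad\Box_AZ=\{\Gamma:\{\Gamma\}^A\subseteq Z\}.
\]
\end{lemma}

\begin{proof}
If $Z$ is closed, the three displayed sets are closed, for arbitrary $X$ and $Y$ of fitting sorts. For the first two this holds because contexts compose and preserve heaviness. For the third, note in addition that heavy structures and left sides of reductions are nonempty, and that $\{\Gamma\}^A=\{\br\Gamma\}$ for nonempty $\Gamma$. It follows that
\[
\cl(X)\cl(Y)\subseteq\cl(XY),\qquad\cl(X)^A\subseteq\cl(X^A).
\]
So associativity, the unit laws and preservation of joins pass from arbitrary sets to closed sets, and the adjoints are as stated.

Since $\eps\in\{\eps\}^A$, we have $1\le f_A(1)$. Both lax inequalities follow from $(XY)^A\subseteq\cl(X^AY^A)$. To check this let $\Gamma\in X$ and $\Delta\in Y$. If both are nonempty, $\br{\Gamma\Delta}$ splits into a member of $X^AY^A$. If $\Delta=\eps$ then $\eps\in Y^A$, so $\br{\Gamma\Delta}$ is itself in $X^AY^A$. The case $\Gamma=\eps$ is symmetric. If both are empty, then also $\eps\in X^AY^A$.
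\end{proof}

Let $D(\phi)$ be the set of $\Gamma$ for which the sequent $\Gamma\vdash\phi$ is derivable or heavy.

\begin{lemma}\label{lem:truth}
For every $\phi\in\Phi$ we have $\phi\in\sem\phi\subseteq D(\phi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}, the sequents that are derivable or heavy are closed under all the rules. In particular each $D(\phi)$ is closed. We use induction on $\phi$.

If $\phi$ is an atom, $1$, $\bot$, $\phi_1\vee\phi_2$, $\psi\bullet q$ or $f_A(\psi)$, then $\sem\phi=\cl(X)$, where $X$ is respectively
\[
\{\phi\},\quad\{\eps\},\quad\emptyset,\quad\sem{\phi_1}\cup\sem{\phi_2},\quad\sem\psi\sem q,\quad\sem\psi^A.
\]
By the induction hypothesis, $\phi$ belongs to $X$ or reduces to a subset of $X$. Also $X\subseteq D(\phi)$, by the axiom or right rules for $\phi$. Both claims follow. The case $\top$ is trivial. The formula $\phi_1\wedge\phi_2$ reduces to each $\phi_i$, so it lies in $\sem{\phi_1}\cap\sem{\phi_2}$, and the right rule gives the inclusion.

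Let $\phi=\psi/q$ and $\Delta\in\sem q\subseteq D(q)$. Either $\phi\Delta\red\psi$ is enabled, or $\Delta\vdash q$ is heavy and then so is $\phi\Delta$. In both cases $\phi\Delta\in\sem\psi$. Hence $\phi\in\sem\phi$. If $\Gamma\in\sem\phi$, then $\Gamma q\in\sem\psi\subseteq D(\psi)$, so $\Gamma\in D(\phi)$. The case $\bs$ is symmetric.

Let $\phi=\Box_A\psi$. The reduction $\br\phi\red\psi$ gives $\phi\in\sem\phi$. If $\Gamma\in\sem\phi$, then $\br\Gamma\in\sem\psi\subseteq D(\psi)$, so $\Gamma\in D(\phi)$.
\end{proof}

\begin{theorem}[Finite completeness]\label{thm:compl1}
$(M_N,Q_N,\sem-)$ is a model of $\mathcal S$. If $\phi_0\vdash\psi_0$ holds in it, then $\phi_0\vdash\psi_0$ is derivable.
\end{theorem}

\begin{proof}
Facts are stable because $p\Delta\red p$. An assumption $s\vdash p$ holds because $s\red p$. For an assumption on $f_A(v)$ we have $f_A\sem v=\cl\{\br v\}\subseteq\cl\{v_1,\dots,v_k\}\subseteq\bigvee_i\sem{v_i}$. For a kernel assumption let $\Gamma\in\sem m\subseteq D(m)$. Either $\Gamma\sigma\red\emptyset$ is enabled or $\Gamma\sigma$ is heavy. So $\sem{m\cdot\sigma}=\cl(\sem m\{\sigma\})=\cl\emptyset$.

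If the sequent holds, then $\phi_0\in\sem{\phi_0}\subseteq\sem{\psi_0}\subseteq D(\psi_0)$. The sequent is light, so it is derivable.
\end{proof}

\section{The graph calculus of distributive epistemic systems}\label{sec:graph}

We keep this notation, and suppose that $\phi_0\vdash\psi_0$ is an $M$-sequent.

\paragraph{Structures as words.} Write $\Gamma A$ for $\br\Gamma$ when $\Gamma$ is an $M$-structure, as in the sequents of \cite{BCS}. An $M$-structure is then a word whose first letter is an $M$-formula and whose other letters are items or agents. Deleting its last letter, if it has more than one, lowers its weight. In particular a light $M$-structure has at most $N$ letters. The \emph{local reductions} $u\Rightarrow\{u_1,\dots,u_k\}$ between words are:
\begin{enumerate}
\item[(L1)] the enabled reductions whose left side is an $M$-structure, except for splitting and the kernel reductions;
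\item[(L2)] $C[\Delta]\Rightarrow\{C[\Delta_1],\dots,C[\Delta_k]\}$, where $C[\Delta]$ is a $Q$-structure and $\Delta\red\{\Delta_1,\dots,\Delta_k\}$ is enabled;
\item[(L3)] $\Delta A\Rightarrow A\br\Delta$ for nonempty $Q$-structures $\Delta$.
\end{enumerate}
Replacing a factor $u$ of an $M$-structure by $u_i$ is a reduction in a context; for (L3) it is a splitting. So Lemma~\ref{lem:weight} applies to such replacements.

\paragraph{Graph sequents.} A \emph{graph sequent} is a finite acyclic directed multigraph with a root $o$, from which every node is reachable, and with a set $F(x)$ of $M$-formulas at each node $x\ne o$. Edges leaving $o$ are labelled by $M$-formulas. Every other edge is labelled by an item, an agent or $\eps$. We write $x\pth uy$ if the labels along some path from $x$ to $y$, possibly of length zero, concatenate to $u$. Informally, the graph describes an attempted countermodel, in which $\Gamma$ holds at $x$ if $o\pth\Gamma x$ and the members of $F(x)$ fail at $x$.

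The \emph{initial} graph has a single edge from $o$ to $x_0$, labelled $\phi_0$, and $F(x_0)=\{\psi_0\}$. A graph is an \emph{axiom} if some $F(x)$ contains $\top$, or contains an atom $v$ with $o\pth vx$. Each rule below says how to extend its conclusion to obtain its premises.

\begin{center}
\fbox{\begin{tabular}{lp{0.8\textwidth}}
Bypass & Given a path from $x$ to $y$ labelled $u$ and a local reduction $u\Rightarrow\{u_1,\dots,u_k\}$, there are $k$ premises. The $i$th adds a new path from $x$ to $y$ labelled $u_i$. It has one edge per letter, or one $\eps$-edge if $u_i=\eps$. Its inner nodes are fresh and have $F=\emptyset$.\\[3pt]
$\wedge R$ & Given $m_1\wedge m_2\in F(x)$, there are two premises. The $i$th adds $m_i$ to $F(x)$.\\[3pt]
$\vee R$ & Given $m_1\vee m_2\in F(x)$, add $m_1$ and $m_2$ to $F(x)$.\\[3pt]
$fR$ & Given $f_A(m)\in F(y)$ and $x\pth Ay$, add $m$ to $F(x)$.\\[3pt]
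$\cdot R$ & Given $m\cdot q\in F(y)$ and $x\pth\Delta y$ with $\Delta\vdash q$ derivable, add $m$ to $F(x)$.\\[3pt]
Ker & Given $x\pth\sigma y$ and an assumption $m\cdot\sigma\vdash\bot$, add $m$ to $F(x)$.\\[3pt]
$\Box R$ & Given $\Box_Am\in F(x)$, add an $A$-edge from $x$ to a fresh $y$ with $F(y)=\{m\}$.\\[3pt]
$[\,]R$ & Given $[q]m\in F(x)$, add a $q$-edge from $x$ to a fresh $y$ with $F(y)=\{m\}$.
\end{tabular}}
\end{center}

A \emph{branch} starts at the initial graph and passes repeatedly to a premise. On a branch, Bypass is used at most once for each path and local reduction, and every other rule at most once for the same nodes and the same formula or assumption. The sequent $\phi_0\vdash\psi_0$ is \emph{derivable} in this calculus if there is a finite tree of rule applications in which every branch ends in an axiom or in a Bypass with $k=0$. A branch is \emph{open} if it ends in a graph which is not an axiom and to which no further rule applies.

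\begin{lemma}[Termination]\label{lem:term}
Every branch has at most exponential length, and each of its graphs has at most exponentially many paths.
\end{lemma}

\begin{proof}
A \emph{rooted path} is a path of positive length starting at $o$. First we describe the rooted paths created by a rule. Suppose that Bypass adds $\beta$ alongside $\pi$. Since $\pi$ has positive length, the graph remains acyclic. A new rooted path therefore has one of two forms, with $\alpha$ and $\gamma$ old paths, and we assign it an old rooted path as its \emph{parent}:
\begin{enumerate}
\item[(i)] $\alpha\beta\gamma$, with parent $\alpha\pi\gamma$;
\item[(ii)] $\alpha\beta'$, where $\beta'$ is a nonempty proper initial part of $\beta$, with parent $\alpha\pi$.
\end{enumerate}
If $\Box R$ or $[\,]R$ adds an edge $\beta$, a new rooted path has the form
\begin{enumerate}
\item[(iii)] $\alpha\beta$, with parent $\alpha$.
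\end{enumerate}
In case (i) the label of the child has smaller $(w,\nu)$ than that of the parent, by Lemma~\ref{lem:weight}. In case (ii) it has smaller $w$, since in addition at least one last letter is deleted.

Next give each node a \emph{rank} $\rho$. The nodes $o$ and $x_0$ have rank $0$. The inner nodes of a bypass ending at $y$ have rank $\rho(y)$. The node created at $x$ by $\Box R$ or $[\,]R$ has rank $\rho(x)+1$. Ranks never decrease along edges. We claim that whenever $o\pth\Gamma x$ with $x\neq o$,
\begin{equation}\label{eq:inv}
\rho(x)+w(\Gamma)\le N,\qquad\text{and}\qquad\rho(x)+w(\Gamma)+w(m)\le N\quad\text{for all }m\in F(x).
\end{equation}
This holds initially. Bypass preserves it by the comparisons just made, and $\wedge R$ and $\vee R$ clearly do. For $fR$, $\cdot R$ and Ker, extend a rooted path to $x$ by the given path from $x$ to $y$ and apply \eqref{eq:inv} at $y$; for Ker use $w(m)<w(\sigma)$. In $\Box R$ and $[\,]R$ the removed connective has weight $3$, which pays for one unit of rank and at most one of depth. This proves the claim.

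The parent relation makes the rooted paths into a tree whose root is the initial edge. Associate with a rooted path $o\pth\Gamma x$ the triple
\[
\bigl(N-\rho(x),\ w(\Gamma),\ \nu(\Gamma)\bigr).
\]
It decreases lexicographically from parent to child in each of the three cases. By \eqref{eq:inv} the tree therefore has height at most $t=(N+1)^2(2N^2+1)$. A child has at most $N$ more edges than its parent, so every rooted path has at most $1+tN$ edges, counting $\eps$-edges.

It remains to bound the number of children. Since no application is repeated, a child of type (i) or (ii) is determined by its parent, the position of $\pi$ in the parent, the local reduction, and in case (ii) the length of $\beta'$. There are polynomially many local reductions of the label of $\pi$. Indeed, that label has polynomial length when written out, and the reduction is determined by the segment rewritten, the scheme, and the conjunct, splitting point or assumption used. A child of type (iii) is determined by its parent and a formula of $\Phi$.

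So the tree has polynomial height and polynomial branching, and there are at most exponentially many rooted paths. Every path is a segment of a rooted one, which bounds the numbers of paths and of nodes. The ban on repetition then bounds the length of the branch.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound2}
If $\phi_0\vdash\psi_0$ is derivable in the graph calculus, it has no distributive countermodel over $\mathcal S$.
\end{theorem}

\begin{proof}
Suppose that it has one. A word $u$ defines a monotone map $\hat u:M\to M$, by applying its letters from left to right. An item acts by update, an agent $A$ by $f_A$, and an $M$-formula as the constant map with its value. If $u$ has no $M$-formula as a letter, $\hat u$ preserves joins. Every local reduction satisfies $\hat u\le\bigvee_i\hat u_i$ pointwise, by Theorem~\ref{thm:sound1} and, for (L3), the lax inequality for update.

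We use the prime filter theorem for distributive lattices in the following form.
\begin{itemize}
\item[$(*)$] If $g$ is monotone, $P$ is a filter and $I$ is an ideal disjoint from $g(P)$, then some prime filter contains $g(P)$ and is disjoint from $I$.
\end{itemize}
This holds because the upward closure of $g(P)$ is a filter disjoint from $I$.

A \emph{realization} of a graph assigns the filter $P_o=\{\top\}$ to the root and a prime filter $P_x$ to each other node. We require $\hat b(P_x)\subseteq P_y$ for each edge from $x$ to $y$ labelled $b$, and $m\notin P_x$ for each $m\in F(x)$. Then $x\pth uy$ implies $\hat u(P_x)\subseteq P_y$, so no axiom has a realization. The initial graph has one by $(*)$, as $\phi_0\not\le\psi_0$. We obtain a contradiction by showing that a realization of the conclusion of a rule extends to one of its premises.

Consider Bypass. We claim that $\hat u_i(P_x)\subseteq P_y$ for some $i$. Otherwise choose $a_i\in P_x$ with $\hat u_i(a_i)\notin P_y$ for each $i$, and let $a=\bigwedge_ia_i\in P_x$. As $P_y$ is prime, it omits $\bigvee_i\hat u_i(a)$, and hence omits $\hat u(a)$, which is impossible. In particular $k>0$. If $u_i$ has at most one letter we are done. Otherwise write $u_i=bu'$ with $b$ a letter. The set $\{a:\hat{u}'(a)\notin P_y\}$ is an ideal disjoint from $\hat b(P_x)$. By $(*)$ there is a prime filter $P$ with $\hat b(P_x)\subseteq P$ and $\hat u'(P)\subseteq P_y$. Assign $P$ to the first inner node and continue with $u'$.

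For $\wedge R$ choose a conjunct outside $P_x$. For $\vee R$ both disjuncts are outside $P_x$. In $fR$, $\cdot R$ and Ker, if $m\in P_x$ then $P_y$ would contain $f_A(m)$, $m\cdot q$ or $\bot$ respectively, so $m\notin P_x$. For $\Box R$, adjunction and $\Box_Am\notin P_x$ show that $f_A(P_x)$ is disjoint from the ideal generated by $m$, and $(*)$ supplies $P_y$. The case $[\,]R$ is the same with $-\cdot q$ in place of $f_A$.
\end{proof}

\begin{theorem}[Finite completeness]\label{thm:compl2}
Let $W$ be the set of nodes other than $o$ in the last graph of an open branch. Then $\phi_0\vdash\psi_0$ has a countermodel over $\mathcal S$ whose quantale is $Q_N$ and whose module is a sublattice of the powerset of $W$.
\end{theorem}

\begin{proof}
Since Bypass no longer applies, the graph has the following property.
\begin{itemize}
\item[(B)] If $x\pth uy$ and $u\Rightarrow\{u_1,\dots,u_k\}$, then $x\pth{u_i}y$ for some $i$.
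\end{itemize}

\noindent{\bf i. The module.} For $U\subseteq W$ let $U\cdot u=\{y:x\pth uy\text{ for some }x\in U\}$. Each edge carries at most one letter, so $(U\cdot u)\cdot u'=U\cdot(uu')$. Let $M$ consist of the sets $U\subseteq W$ with $U\cdot\eps=U$. It is closed under all unions and intersections, and it contains every set $U\cdot u$. For $U\in M$ and any set $X$ of $Q$-structures define
\[
U\cdot X=\bigcup_{\Delta\in X}U\cdot\Delta,\qquad f_A(U)=U\cdot A.
\]
For $U,V\in M$ the set $\{\Delta:U\cdot\Delta\subseteq V\}$ is closed. Indeed, by \eqref{eq:inv} no heavy structure labels a path, and closure under enabled reductions is (B) for (L2). Taking $V=U\cdot X$ gives
\begin{equation}\label{eq:cl}
U\cdot\cl(X)=U\cdot X.
\end{equation}
By \eqref{eq:cl}, the action of $Q_N$ on $M$ respects the unit and the product, and preserves joins in $X$. It preserves joins in $U$, as does $f_A$.

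For nonempty $\Delta\in X$, (B) for (L3) gives $f_A(U\cdot\Delta)\subseteq f_A(U)\cdot\br\Delta$. If $\eps\in X$, then $\eps\in X^A$ and $f_A(U\cdot\eps)=f_A(U)\cdot\eps$. So for $X\in Q_N$,
\[
f_A(U\cdot X)\subseteq f_A(U)\cdot X^A=f_A(U)\cdot f_A(X).
\]
Thus $(M,Q_N)$ is a distributive epistemic system. Its adjoints on $M$ are
\[
\Box_AV=\{x\in W:\{x\}\cdot A\subseteq V\},\qquad[X]V=\{x\in W:\{x\}\cdot\Delta\subseteq V\text{ for all }\Delta\in X\},
\]
since both of these sets belong to $M$.

\smallskip\noindent{\bf ii. The valuation.} Let $T(m)=\{x:o\pth mx\}\in M$. Interpret $Q$-formulas in $Q_N$ as before, and put $\sem v=T(v)$ for atoms of sort $M$. Facts are stable by (B) for $p\Delta\Rightarrow p$. We show by induction on $m\in\Phi$ that
\begin{equation}\label{eq:truth}
T(m)\subseteq\sem m,\qquad\text{and}\qquad m\in F(x)\ \text{ implies }\ x\notin\sem m.
\end{equation}
For atoms and $\top$ this holds because the graph is not an axiom. For $\bot$, $\wedge$, $\vee$, $f_A$ and $\Box_A$, the first claim follows from (B) for the reductions of that connective, and the second from the fact that its right rule, if any, has been applied wherever possible. Two cases remain.

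\emph{Update.} If $y\in T(m\cdot q)$, then by (B) there is $x\in T(m)$ with $x\pth qy$. Since $q\in\sem q$ by Lemma~\ref{lem:truth}, we get $y\in\sem{m\cdot q}$. Now suppose that $m\cdot q\in F(y)$ and $x\pth\Delta y$ with $\Delta\in\sem q$. By \eqref{eq:inv} at $y$ the sequent $\Delta\vdash q$ is light, so by Lemma~\ref{lem:truth} it is derivable. Then $m\in F(x)$ by $\cdot R$, and $x\notin\sem m$. Hence $y\notin\sem{m\cdot q}$.

\emph{Dynamic modality.} Suppose that $x\in T([q]m)$ and $x\pth\Delta y$ with $\Delta\in\sem q$. The word $([q]m)\Delta$ labels a rooted path, so it is light. Thus $\Delta\vdash q$ is light, and hence derivable. By (B), $y\in T(m)\subseteq\sem m$. So $x\in\sem{[q]m}$. If instead $[q]m\in F(x)$, then $[\,]R$ has provided $y$ with $x\pth qy$ and $m\in F(y)$. As $q\in\sem q$ and $y\notin\sem m$, we get $x\notin\sem{[q]m}$.

\smallskip\noindent{\bf iii. The scenario and the sequent.} The assumptions of sort $Q$ hold by Theorem~\ref{thm:compl1}. Those of the forms $f_A(s)\vdash\bigvee_is_i$ and $s\vdash p$ hold by (B). Consider a kernel assumption $m\cdot\sigma\vdash\bot$. By \eqref{eq:cl}, $\sem{m\cdot\sigma}=\sem m\cdot\sigma$. If $x\pth\sigma y$, then $m\in F(x)$ by Ker, so $x\notin\sem m$. Hence $\sem{m\cdot\sigma}$ is empty. Finally, \eqref{eq:truth} shows that $x_0$ belongs to $\sem{\phi_0}$ and not to $\sem{\psi_0}$.
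\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\ge2$ and $N\le n(6n)^d$, any fixed polynomial in $n+N$ is bounded by $n^{cd}$ for a suitable $c$. Part (a) now follows from Theorems~\ref{thm:sound1} and~\ref{thm:compl1}.

For (b), a sequent with a distributive countermodel is underivable, by Theorem~\ref{thm:sound2}. If it is underivable, apply the rules exhaustively in any order. By Lemma~\ref{lem:term} this gives a finite tree, which must have an open branch. By Theorem~\ref{thm:compl2} and Lemma~\ref{lem:term}, any open branch gives a small distributive countermodel. So all these conditions are equivalent.

For (c), Lemmas~\ref{lem:weight} and~\ref{lem:term} give decidability. Fix $d$, so that $N$ is polynomial in $n$. Then Lemma~\ref{lem:weight} places the problem in (a) in PSPACE. For (b), a nondeterministic machine follows one branch and accepts if it is open. There are exponentially many steps. Each inspects exponentially many paths and decides light side sequents, which takes exponential time. So the existence of a distributive countermodel is in NEXPTIME, and Proposition~\ref{prop:hard} gives the matching lower bound.

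With $\mathcal S=\emptyset$, on $Q$-sequents built from $\bullet,/,\bs,\wedge,\vee,1$, the calculus of Section~\ref{sec:seq} is the cut-free full Lambek calculus. Its derivability problem is PSPACE-hard (see \cite{HT}). Hardness passes to $M$-sequents, since $s\cdot q\vdash s\cdot q'$ is valid in all epistemic systems iff $q\vdash q'$ is: let $Q$ act on itself and take $s=1$.
\end{proof}

\section{Conclusion and further questions}

The logic of distributive epistemic systems is the logic of its finite models, and a failed proof search produces such a model. Distributivity raises the complexity from PSPACE to coNEXPTIME, and by Proposition~\ref{prop:size} the doubly exponential size bound cannot be lowered, except for the polynomial in the top exponent. Theorem~\ref{thm:undec} shows that one can neither drop the level condition on scenarios nor add implication or Boolean negation, as long as actions range over arbitrary quantales or over all binary relations. Two questions are not settled here.
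\begin{itemize}
\item If the number of levels is part of the input, we have decidability and finite models, but no matching complexity bounds.
\item The proof of Theorem~\ref{thm:undec} uses a residual of sequential composition. It says nothing about logics with implication whose action language omits the residuals.
\end{itemize}

\end{document}
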